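\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\alg}{\mathrm{alg}}
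\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gd}{\mathbb{G}_a^{\dagger}}
\newcommand{\Gh}{\widehat{\mathbb{G}}_a}
\newcommand{\Od}{\mathscr{O}^{\dagger}}
\newcommand{\sD}{\mathscr{D}}

\title{De Rham stacks in rigid geometry via the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Rodr\'iguez Camargo on the algebraic and analytic de Rham stacks of derived Tate adic spaces. It covers the existence of six functors, descent, Kashiwara's equivalence, Poincar\'e duality, the comparison of the two stacks and the Hodge filtration. We use neither Cartier duality nor filtered de Rham stacks, and we need coherent duality only for the unit disc. Along the way we show that every morphism locally of solid finite presentation becomes cohomologically \'etale on algebraic de Rham stacks.
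\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Simpson \cite{Sim96} realized the $D$-modules on a variety in characteristic zero as the quasi-coherent sheaves on a stack, obtained by identifying infinitesimally close points. On a rigid space one also has the $\widehat{\mathcal D}$-modules of Ardakov and Wadsley \cite{AW19}, for which Bode \cite{Bod21} constructed six operations. Rodr\'iguez Camargo \cite{RC24} introduced the geometric object suited to that theory. It is the analytic de Rham stack, which identifies points at spectral distance zero.

Let us look at the analytic affine line $\A$. Let $\Gh$ be its formal completion at the origin, and let $\Gd$ be the spectrum of the ring of germs $\Od=\varinjlim_k\Qp\langle T/p^k\rangle$. The two de Rham stacks of $\A$ are $\A/\Gh$ and $\A/\Gd$. A convergent series can be integrated after shrinking its disc, so there is a split exact sequence of solid vector spaces
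\begin{equation}\label{eq:poincare}
0\to \Qp\to \Od\xrightarrow{\ d/dT\ }\Od\to 0 .
\end{equation}
The aim of this paper is to deduce the main theorem of \cite{RC24} from \eqref{eq:poincare} and from the cohomological smoothness of the unit disc.

The proof in \cite{RC24} has four large ingredients: Serre duality for solid smooth maps (\S3.6 there), a lifting theorem proved by $p$-adic approximation (\S3.7), Cartier duality for vector bundles (\S4), and filtered de Rham stacks (\S5). Cartier duality and Serre duality have since been revisited in \cite{RC25} and \cite{RC26}. A variant of the analytic de Rham stack is developed in \cite{ABLRS25}; it uses different test rings, all with the induced analytic structure, and so does not contain the theorem considered here. Our proof dispenses with the first, third and fourth ingredients, and replaces the second by an argument with no estimates.

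\subsection*{Overview of the paper}

From \cite{RC24} we take the definitions, together with the basic facts that are needed for them to make sense. These are listed in \S\ref{ss:rings} and \S\ref{ss:six}, along with the results we quote on abstract six functor formalisms. Everything else that we need about de Rham stacks, smooth maps and $\dagger$-nilpotent thickenings is proved here.

\subsubsection*{\S\ref{s:rings} Bounded affinoid rings}
We prove a Nakayama lemma for the $\dagger$-nilradical, isolating an argument of \cite[\S2.6]{RC24}. We then give a direct proof that the $\dagger$-reduction $A\mapsto\overline A=A/\Nil^\dagger(A)$ is idempotent.

\subsubsection*{\S\ref{s:stacks} Tate stacks}
We show that \'etale maps lift uniquely along $\dagger$-nilpotent thickenings. The point is that the space of small solutions of an \'etale system of equations is both open and closed in the base, so that Nakayama's lemma applies to it.

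\subsubsection*{\S\ref{s:line} The affine line}
On $B\Gd$, the sequence \eqref{eq:poincare} writes the unit as the fiber of an endomorphism of the regular representation. This shows that $B\Gd$ is cohomologically smooth and computes its dualizing sheaf. For $\Gh$ the main point is that $\Gh\to\A$ is an open immersion. The fact that closed immersions can become open on algebraic de Rham stacks is familiar from \cite[Appendix to Lecture VIII]{Sch25}.

\subsubsection*{\S\ref{s:dR} Algebraic and analytic de Rham stacks}
For a presheaf $X$ on bounded affinoid $\Qp$-algebras put
\[
X_{dR}(A)=X(\overline A),\qquad X^{\alg}_{dR}(A)=\varinjlim_I X(A/I),
\]
where $I$ runs over the uniformly nilpotent ideals of $A$. The same symbols denote the associated stacks. For $X\to Y$ put $X_{dR,Y}=X_{dR}\times_{Y_{dR}}Y$, and define $X^{\alg}_{dR,Y}$ in the same way. The following is \cite[Theorem 1.0.12]{RC24}.

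\begin{theorem}\label{thm:main}
Let $f:X\to Y$ be a morphism locally of solid finite presentation between derived Tate adic spaces over $\Qp$.
\begin{enumerate}
\item On presheaves, $(-)_{dR}$ and $(-)^{\alg}_{dR}$ preserve colimits and finite limits.
\item Both $f_{dR}$ and $f^{\alg}_{dR}$ admit $!$-functors.
\item For a rigid space $Z$ over a non-archimedean extension $K$ of $\Qp$, the map $Z\to Z_{dR,K}$ is a $\sD$-cover. Thus quasi-coherent sheaves descend along it.
\item For any Zariski closed immersion $Z\to Y$, with overconvergent neighbourhood $Y^{\dagger/Z}$, we have $Z_{dR}=Y^{\dagger/Z}_{dR}$. Sheaves on $Z_{dR}$ are equivalent to sheaves on $Y_{dR}$ supported on $Z$.
\item If $f$ is solid smooth (resp.\ \'etale), then $f_{dR}$ and $f^{\alg}_{dR}$ are cohomologically smooth (resp.\ \'etale).
\end{enumerate}
Assume now that $f$ is solid smooth of relative dimension $d$.
\begin{enumerate}\setcounter{enumi}{5}
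\item There are natural equivalences $f^{\alg,!}_{dR}1=1$ and $f_{dR}^!1=1[2d]$.
\item The map $g:X^{\alg}_{dR,Y}\to X_{dR,Y}$ admits $!$-functors, $g_*$ satisfies the projection formula, and $1\to g_*1$ is an equivalence. Hence $g^*$ is fully faithful.
\item The direct images on $Y$ of the units of $X_{dR,Y}$ and $X^{\alg}_{dR,Y}$ agree. This object $DR(X/Y)$ has a natural filtration with $\gr^iDR(X/Y)=f_*\Omega^i_{X/Y}[-i]$, which is the Hodge filtration when $f$ is a smooth map of rigid spaces.
\end{enumerate}
\end{theorem}

In (8) we have written out the direct image and the shift, which are implicit in \cite{RC24}. The algebraic halves of (2), (5) and (6) all follow from one stronger statement: $f^{\alg}_{dR}$ is always cohomologically \'etale (Theorem \ref{thm:six}).

We obtain the Hodge filtration by applying the universal property of filtered de Rham cohomology \cite{Rak20,Mag24,Ant25} to a single algebra in $\Mod(X_{dR,Y})$. Two steps follow the strategy of \cite{RC24}. One is the induction by excision in (3). The other is the deformation to the normal cone in (6), an idea due to Clausen--Scholze \cite{CS22} and Zavyalov \cite{Zav23}. There we describe the deformation by its functor of points, as in \cite{KR18}, and we treat vector bundles using only that $\mathbf{GL}_d$ is connected.

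\subsection*{Notations and conventions}
We use $\infty$-categories, and fix a cutoff cardinal as in \cite[\S3.2]{RC24}. A \emph{ring} is a bounded affinoid $\Qp$-algebra, an \emph{affinoid} is the functor $\AnSpec A$ corepresented by a ring, and $*=\AnSpec\Qp$. We write $\Mod(-)$ for solid quasi-coherent sheaves. An \emph{element} of $A$ is an element of $\pi_0A(*)$. An \emph{ideal} $I$ is a complete condensed ideal of $\pi_0A$, and $A/I$ is the static ring $\pi_0A/I$ with the induced analytic structure. For a finite sequence $F$ of elements, $A/^{\LL}F$ is the derived quotient and $V(F)$ is its spectrum. The unit disc is $\D=\AnSpec(\Qp\otimes\Z[T]_\square)$, and $\A=\bigcup_np^{-n}\D$. Thus $\D(A)=A^+$ and $\A(A)=A(*)$.

\section{Bounded affinoid rings}\label{s:rings}

In this section we recall the test rings and prove the two properties of the $\dagger$-nilradical that we need.

\subsection{Recollections}\label{ss:rings}

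The definitions are those of \cite[\S\S2.4--2.7]{RC24}. For a profinite set $E$ put
\[
P_j(E)=\Z_\square[E^j/\Sigma_j],\qquad P(E)=\bigoplus_jP_j(E),\qquad \widehat P(E)=\prod_jP_j(E).
\]
The free solid algebra on $E$ is $P(E)$, and $\widehat P(E)$ is an idempotent algebra over it. As a solid group, $\widehat P(E)$ is a product of copies of $\Z$, hence compact projective. A map $E\to A$ is \emph{topologically nilpotent} if it extends to an algebra map $\widehat P(E)\to A$. This depends only on $E\to\pi_0A$, and such maps form a solid subgroup $A^{00}\subset\pi_0A$. Boundedness means that $\pi_0A=\bigcup_mp^{-m}A^{00}$, and then
\[
\Nil^\dagger(A)=\bigcap_mp^mA^{00}
\]
is an ideal. (In \cite{RC24} the power bounded subring $A^0$ is used. This makes no difference, as $pA^0\subset A^{00}\subset A^0$.) Bounded affinoid rings are stable under colimits of analytic rings, and include $\Qp\otimes\widehat P(E)$. An ideal $I$ is \emph{uniformly nilpotent} if $I^n=0$ for some $n$. Such ideals form a filtered set and lie in $\Nil^\dagger(A)$.

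An element $a\in A$ defines two \emph{basic open} affinoids $\{|a|\le1\}$ and $\{|a|\ge1\}$. Their categories of modules are the open complements of the idempotent algebras
\begin{equation}\label{eq:complements}
(A\otimes\Z[[V]])/^{\LL}(aV-1)\qquad\text{and}\qquad (A\otimes\Z[[V]])/^{\LL}(V-a),
\end{equation}
which are again bounded. A rational subspace is obtained by passing finitely many times to a basic open. Rational subspaces form a basis of the quasi-compact space $|\Spa A|$. Finitely many of them cover if and only if their pullback functors are jointly conservative on $\Mod(A)$. Derived Tate adic spaces are glued from affinoids in this topology.

By boundedness, the open subspace $\{a\ne0\}=\bigcup_m\{|p^{-m}a|\ge1\}$ represents the condition that $a$ is a unit. If $\sum b_ia_i=1$, the subspaces $\{a_i\neq0\}$ cover: for $m$ large, $1$ is topologically nilpotent on the common complement of the $\{|p^{-m}a_i|\geq 1\}$, which is therefore empty.

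\subsection{The $\dagger$-nilradical}

\begin{lemma}[Nakayama]\label{lem:nak}
Let $I\subset\Nil^\dagger(A)$ be an ideal, $S=\AnSpec A$ and $S_0=\AnSpec A/I$.
\begin{enumerate}
\item An affinoid $W$ over $S$ with $W\times_SS_0=\emptyset$ is empty.
\item Every open subspace of $S_0$ is the preimage of one of $S$. A family of open subspaces covers $S$ as soon as the preimages cover $S_0$.
\item An element of $A$ is a unit, or lies in $A^+$, as soon as its image in $A/I$ has the same property.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W=\AnSpec B$. The map $A\to\overline B$ factors through $A/I$, so $\overline B=0$. Hence $1\in B$ is topologically nilpotent. Since $1-T$ is a unit of $\Z[[T]]$, we get $B=0$.

(2) For the first claim, lift the functions that define a rational subspace. For the second, quasi-compactness reduces us to finitely many rational subspaces $U_i$. Write $U_i$ as a chain of basic opens. Together with the successive complements \eqref{eq:complements}, it forms a finite conservative family of affinoids over $S$. Take the fiber product of these families over all $i$. We get a finite conservative family of affinoids $W$, each of which either maps to some $U_i$ or is disjoint from all of them. In the second case $W\times_SS_0$ is empty, and so is $W$ by (1). Thus the $U_i$ are jointly conservative.

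(3) Apply (2) to $\{a\ne0\}$ and to $\{|a|\le1\}$.
\end{proof}

\begin{proposition}\label{prop:idem}
For every ring $A$ we have $\Nil^\dagger(\overline A)=0$.
\end{proposition}

\begin{proof}
We may assume $A$ static. Tensor products in this proof are solid and underived. For a map $u:E\to A$ from a profinite set, let $u^{(k)}:E^k\to A$ be the map of $k$-fold products, where $k\geq1$.

We first show that $u$ is topologically nilpotent if $u^{(k)}$ is. Put $P=P(E)$, $M=P_1(E)$ and $Q=P(E^k)$, with the generators of $Q$ in degree $k$. We claim that the sequence of graded $Q$-modules
\[
Q\otimes M^{\otimes k}\otimes P_{\le k}\xrightarrow{\ q\otimes s\otimes m\,\mapsto\, qs\otimes m-q\otimes sm\ }Q\otimes P_{\le2k}\to P\to0
\]
is exact. In degree $j=lk+r$ with $1\le r\le k$, the cokernel of the first map is a quotient of $M^{\otimes j}=(M^{\otimes k})^{\otimes l}\otimes M^{\otimes r}$. The quotient map is invariant under permutations of the $l$ blocks, and under permutations of the last $\min(j,k+r)$ factors. These generate $\Sigma_j$, which proves the claim. Now apply $\widehat Q\otimes_Q-$. Since $\prod_I\Z\otimes\prod_J\Z=\prod_{I\times J}\Z$, this replaces each of the first two terms by the product of its graded pieces. Products are exact, so $\widehat Q\otimes_QP=\widehat P$. This gives the assertion.

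Now let $\bar u:E\to\Nil^\dagger(\overline A)$ be a map, with a lift $u:E\to A$. The map $p^{-1}\bar u$ extends to $\widehat P\to\overline A$. As $\widehat P$ is compact projective, this lifts to an additive map $\phi:\widehat P\to A$, and $p^k\phi$ lands in $A^{00}$ for some $k\ge1$. On $E^k$ the maps $p^k\phi$ and $u^{(k)}$ agree modulo $\Nil^\dagger(A)\subset A^{00}$. So $u^{(k)}$ is topologically nilpotent, and hence so is $u$. The same applies to every $p^{-m}u$. Therefore $u$ lands in $\Nil^\dagger(A)$, and $\bar u=0$.
\end{proof}

\section{Tate stacks}\label{s:stacks}

We first collect what we use about six functors. Then we study \'etale and smooth maps.

\subsection{Recollections on six functors}\label{ss:six}

A \emph{$\sD$-cover} is a canonical cover which admits $!$-functors and satisfies universal $*$- and $!$-descent. A \emph{stack} is a sheaf on affinoids for the resulting topology, and presheaves are regarded as stacks by sheafification. A \emph{cover} of a stack is a jointly epimorphic family. The six functors on stacks are those of \cite[Appendix to Lecture IV]{Sch25}; see also \cite[\S3.4]{HM24}.

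We use the words \emph{suave} and \emph{prim} of \cite{HM24} for the objects called $f$-smooth and $f$-proper in \cite{RC24}. A map is suave or prim if its unit object is. For $f$ suave we have $f^!=\omega_f\otimes f^*$, and $f^*$ has the left adjoint $f_\natural=f_!(\omega_f\otimes-)$. For $f$ prim we have $f_*=f_!(\delta_f\otimes-)$. The objects $\omega_f$ and $\delta_f$ commute with base change. In particular, for $f$ prim the functor $f_*$ satisfies base change and the projection formula.

A map of stacks is \emph{smooth}, short for cohomologically smooth, if it is suave and $\omega_f$ is invertible. An \emph{open immersion} is a suave monomorphism. We call a map \emph{\'etale} if it is suave and its diagonal is an open immersion. Such a map is cohomologically \'etale, and $f^!=f^*$ canonically. A map is \emph{affine} if, on a cover of its target, it has the form $\AnSpec B\to\AnSpec A$ with $B$ carrying the induced analytic structure. An algebra is \emph{descendable} if the thick tensor ideal it generates contains $1$ \cite{Mat16}.

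The following facts are formal; see \cite[\S\S3.4, 4.4--4.7]{HM24} and \cite[Lectures IV--VI]{Sch25}.

\begin{enumerate}
\item[(F1)] Admitting $!$-functors, and being suave, prim, smooth or \'etale, are stable under composition and base change. They can be tested on a cover of the target.
\item[(F2)] Universal $*$- and $!$-descent hold for a cover by suave maps, and for a prim map $g$ with $g_*1$ descendable. Admitting $!$-functors can be tested after precomposition with such a cover or such a map. Suaveness can be tested on a suave cover of the source. Smoothness and \'etaleness can be tested on an open cover of the source.
\item[(F3)] Let $f$ and $g$ be composable maps admitting $!$-functors. The $f$-suave objects form a thick subcategory, and so do the $f$-prim objects. If $g$ is prim and $fg$ is suave, then $g_*1$ is $f$-suave. If $g$ is suave and $fg$ is prim, then $g_\natural1$ is $f$-prim.
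\end{enumerate}

By the construction of the formalism, rational localizations are open immersions, and a map $f$ of affinoids with the induced structure is prim with $f_!=f_*$. So affine maps are prim, and inclusions of open subspaces are open immersions. The map $V(F)\to\AnSpec A$ is suave, because the Koszul complex is perfect. Rational covers and descendable affine maps of affinoids are $\sD$-covers. Indeed, they satisfy both kinds of descent, and they are canonical covers because $*$-descent writes the ring and each of its modules as a limit over the \v Cech nerve.

The only duality theorem that we quote is the following.

\begin{theorem}[{Clausen--Scholze \cite[Lecture VIII]{CS19}}]\label{thm:disc}
The map $\AnSpec\Z[T]_\square\to\AnSpec\Z_\square$ is cohomologically smooth, with dualizing sheaf isomorphic to $1[1]$. Hence the same holds for $\D\to*$.
\end{theorem}

\subsection{Standard \'etale maps}

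Let $S$ be an affinoid and let $F=(F_1,\dots,F_n)$ be functions on $S\times\D^n$. We call
\[
Z=V(F)\cap\{\det(\partial F/\partial T)\ne0\}\longrightarrow S
\]
a \emph{standard \'etale} map. We say that a map of presheaves $Z\to W$ has \emph{unique lifts} if
\[
Z(A)\to Z(A/I)\times_{W(A/I)}W(A)
\]
is an equivalence for all rings $A$ and all ideals $I\subset\Nil^\dagger(A)$. Inclusions of open subspaces have unique lifts by Lemma \ref{lem:nak}(2).

\begin{proposition}\label{prop:hensel}
Let $Z\to S$ be standard \'etale.
\begin{enumerate}
\item There is a function $\mu$ on $S\times\D^{2n}$ such that the diagonal of $Z\times_SZ$ is the open subspace $\{\mu\ne0\}$. The map $Z\to S$ is \'etale.
\item The map $Z\to S$ has unique lifts.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The diagonal of $\D^n$ is $V(T-T')$. So there is a matrix $M$ of functions on $S\times\D^{2n}$ with
\[
F(T)-F(T')=M(T,T')\,(T-T'),\qquad M(T,T)=\partial F/\partial T.
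\]
Put $\mu=\det M$. On the open subspace $\{\mu\neq 0\}$ of $Z\times\D^n$, the sequences $F(T')$ and $T-T'$ differ by an invertible matrix. Their derived zero loci are therefore isomorphic over $Z$. The first is the subspace $\{\mu\ne0\}$ of $Z\times_SV(F)$, and the second is the graph of $Z\to\D^n$. This describes the diagonal. Finally $Z\to S$ is suave, as the composite $Z\to V(F)\to S\times\D^n\to S$.

(2) After base change we may assume that $S=\AnSpec A$, and that we are given a section of $Z$ over $S_0=\AnSpec A/I$. Its coordinates lift to $A^+$ by Lemma \ref{lem:nak}(3), so after a translation it is the zero section. Then $F(0)$ has entries in $I$, and $M(0,0)$ is invertible. We must show that the anima of solutions of $F=0$ with coordinates in $I$ is contractible.

By Lemma \ref{lem:nak}(3), $\mu$ is a unit on $S\times(\Gd)^{2n}$. As $\Gd=\varprojlim_kp^k\D$, it is a unit on $S\times(p^k\D)^{2n}$ for some $k$. Put $W=V(F)\cap(S\times(p^k\D)^n)$. By (1), the map $j:W\to S$ is an open immersion. On $W$ we have
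\begin{equation}\label{eq:solve}
T=-M(T,0)^{-1}F(0),
\end{equation}
so the coordinates are $\dagger$-nilpotent there. Hence $W=V(F)\cap(S\times(\Gd)^n)$. This is the spectrum of an $A$-algebra $C$ with the induced structure, and $C$ is idempotent because $j$ is a monomorphism.

It follows that $j_!=j_*$ is both left and right adjoint to $j^*$. Consider the unit and counit
\[
A\to j_*1=C=j_!1\to A .
\]
Both become equivalences on $W$, hence on $S_0$, which maps to $W$. So their composite is multiplication by a unit, by Lemma \ref{lem:nak}(3). Thus $A$ is a retract of the idempotent algebra $C$, which forces $A=C$. We have shown that $W=S$, and the unique solution has coordinates in $I$ by \eqref{eq:solve}.
\end{proof}

\subsection{Solid \'etale and smooth maps}

An $A$-algebra is \emph{of solid finite presentation} if it is obtained from the ring of functions of $\AnSpec A\times\D$ by iterated finite colimits. It is \emph{solid smooth} if moreover its cotangent complex is finite projective, and \emph{solid \'etale} if the cotangent complex vanishes. For maps of spaces these conditions are imposed locally on source and target. For $X\to Y$ solid smooth we put $\Omega^i_{X/Y}=\bigwedge^i\LL_{X/Y}$.

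\begin{definition}
A \emph{chart} of $X\to Y$ is an open subspace $U\subset X$ with a $Y$-map $u:U\to Y\times\A^d$ of the form $U\subset Z\to S\times\D^d\subset Y\times\A^d$. Here $S\subset Y$ is an open affinoid, $Z\to S\times\D^d$ is standard \'etale, and $U\subset Z$ is open.
\end{definition}

The next lemma is proved as in algebraic geometry. We use the Hurewicz theorem for cotangent complexes \cite[\S25.3.6]{Lur18}, which passes to analytic rings by completion. It says that if $B'\to B$ has the induced structure and $k$-connective fiber $J$, with $k\geq0$, then $\LL_{B/B'}$ is $(k+1)$-connective and $\pi_{k+1}\LL_{B/B'}=\pi_k(J\otimes_{B'}B)$.

\begin{lemma}\label{lem:charts}
Let $X=\AnSpec B\to S=\AnSpec A$ be of solid finite presentation.
\begin{enumerate}
\item On static rings, $X$ agrees with $V(F)\subset S\times\D^n$ for some $n$ and some finite sequence $F$.
\item If $X\to S$ is solid smooth of relative dimension $d$, it is covered by charts to $S\times\A^d$.
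\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functors on static rings of this form include $S$ and $S\times\D$. They are stable under fiber products, since $V'\times_VV''$ is cut out in $V'\times_SV''$ by the differences of the coordinates of the two maps to $V$.

(2) Let $R$ be the ring of functions of $S\times\D^n$. By (1) there is a map $R\to B$ which is surjective on $\pi_0$ with finitely generated kernel. It has the induced structure, since analytic structures depend only on $\pi_0$ \cite[Proposition 12.21]{CS20}. Let $J$ be its fiber. As $\LL_{B/A}$ is projective, $N=\LL_{B/R}[-1]$ is a direct summand of $\bigoplus B\,dT_i$ of rank $c=n-d$. By the Hurewicz theorem it is generated by the differentials of elements of $J$.

Hence $X$ is covered by subspaces $\{|g|\ge1\}$, with $g\in R$, on which the following holds after renumbering the variables. There are $F_1,\dots,F_c$ in $J$ whose differentials form a basis of $N$, and $\det(\partial F_i/\partial T_j)_{i,j\le c}$ is a unit. Localize $B'=R/^{\LL}F$ and $B$ to $\{|g|\ge1\}$. Then $\LL_{B/B'}=0$. So the kernel of $\pi_0B'\to\pi_0B$ equals its square. Being finitely generated, it is generated by an idempotent. The corresponding factor of $B'$ maps isomorphically to $B$, by the Hurewicz theorem again. Thus $\AnSpec B$ is open in $V(F)$, and the last $d$ coordinates define a chart.
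\end{proof}

\section{The affine line}\label{s:line}

This section contains the cohomological computations on which the rest of the paper depends. The map $\A(A)\to\A(\overline A)$ is surjective on $\pi_0$ with fiber $\Gd(A)$, and similarly for nilpotent ideals. Hence
\[
\A_{dR}=\A/\Gd\qquad\text{and}\qquad\A^{\alg}_{dR}=\A/\Gh,
\]
where $\Gh=\varinjlim_n\AnSpec\Qp[T]/T^n$ is the subfunctor of nilpotent elements.

\subsection{The overconvergent additive group}

Consider the maps $*\xrightarrow{e}B\Gd\xrightarrow{q}*$. The base change of $e$ along itself is $\Gd\to*$. So $e$ is affine and $e^*e_*1=\Od$. The object $\delta_e$ becomes trivial on $\Gd$, and hence is trivial, by restriction to the origin. Thus $e_!\cong e_*$.

The functional $\phi\mapsto\phi'(0)$ on $\Od$ is adjoint to an endomorphism $\partial$ of $e_*1$, with $e^*\partial=d/dT$. This functional kills the constants, so $\partial$ kills the unit $1\to e_*1$. By \eqref{eq:poincare} we get a fiber sequence on $B\Gd$:
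\begin{equation}\label{eq:fund}
1\to e_*1\xrightarrow{\ \partial\ }e_*1 .
\end{equation}

\begin{proposition}\label{prop:BG}
The map $q:B\Gd\to*$ is smooth, and $\omega_q\cong1[1]$.
\end{proposition}

\begin{proof}
By \eqref{eq:fund} the algebra $e_*1$ is descendable. Since $qe=\mathrm{id}$, the map $q$ admits $!$-functors by (F2), and $e_*1$ is $q$-suave by (F3). By \eqref{eq:fund} again, $1$ is $q$-suave.

As $q_!e_*1\cong\Qp$, the endomorphism $q_!\partial$ is a scalar. The automorphism $-1$ of $\Gd$ induces an automorphism of $B\Gd$ that fixes $e$ and carries $\partial$ to $-\partial$. Hence $q_!\partial=-q_!\partial$, and $q_!\partial=0$. By adjunction, the counit $e_*1\cong e_!e^!\omega_q\to\omega_q$ vanishes after precomposition with $\partial$. So it factors through a map
\[
v:\cofib(\partial)=1[1]\longrightarrow\omega_q .
\]
By the triangle identity, $e^!v:e^!1[1]\to e^!\omega_q=\Qp$ has a section.

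For $N\in\Mod(*)$ we have $\Hom(e_*N,e_*1)=\Hom(\Od\otimes N,\Qp)$. Under this identification, composition with $\partial$ becomes precomposition with $d/dT$. So $e^!e_*1=\iHom(\Od,\Qp)$, and $e^!\partial$ is the transpose of $d/dT$. By \eqref{eq:poincare}, its cofiber $e^!1[1]$ is $\Qp$. Therefore $e^!v$ is an equivalence. Since $e^!$ is conservative by $!$-descent, so is $v$.
\end{proof}

\begin{proposition}\label{prop:line}
\begin{enumerate}
\item The zero section $*\to\A_{dR}$ is affine.
\item The map $a:\A_{dR}\to*$ is smooth, and $\omega_a\cong1[2]$.
\item For every stack $W$, the projection $\pr:W\times\A_{dR}\to W$ satisfies $\pr_*1=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Its base change to $\A$ is $\Gd\to\A$.

(2) The map $\A/\Gd\to B\Gd$ has base change $\A\to*$. By Theorem \ref{thm:disc} and Proposition \ref{prop:BG}, $a$ is smooth and $0^*\omega_a\cong\Qp[1]\otimes\Qp[1]$. Now $\A_{dR}$ is a group, and $(x,y)\mapsto(x,x+y)$ is an automorphism of $\A_{dR}^2$ over the first factor. So the pullbacks of $\omega_a$ along $(x,y)\mapsto x+y$ and $(x,y)\mapsto y$ agree. Restricting to $y=0$ gives $\omega_a\cong a^*0^*\omega_a\cong1[2]$.

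(3) The line $\A$ is the increasing union of the subgroups $\AnSpec R_n$, where $R_n=\Qp\langle p^nT\rangle$ has the structure induced from $\Qp$. Pull back \eqref{eq:fund} to $W\times(\AnSpec R_n)/\Gd$ and push forward to $W$. This gives
\[
\pr_*1=\varprojlim_n\ 1_W\otimes\fib\bigl(d/dT:R_n\to R_n\bigr).
\]
Termwise integration defines a map $R_{n+1}\to R_n$. So the system of fibers is pro-isomorphic to $\Qp$.
\end{proof}

We fix the equivalence in (2) once and for all.

\subsection{The formal additive group}

\begin{proposition}\label{prop:algline}
The maps $\Gh\to\A$ and $*\to\A^{\alg}_{dR}$ are open immersions, and $\A^{\alg}_{dR}\to*$ is \'etale.
\end{proposition}

\begin{proof}
Since $\Gh\to\A$ is a monomorphism, $*\to\Gh$ is a base change of the suave map $*\to\A$. It is a cover, because $A\to A/^{\LL}a$ is descendable when $a$ is nilpotent. Indeed, for $n$ large $A$ is a retract of $A/^{\LL}a^n$, which is an iterated extension of copies of $A/^{\LL}a$. By (F2), $\Gh\to\A$ is suave, and hence an open immersion. It is the base change of $*\to\A^{\alg}_{dR}$ along a cover, so this map is an open immersion as well.

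In particular $\Gh\to*$ is suave. So the torsor $\A\to\A^{\alg}_{dR}$ is a suave cover, and $\A^{\alg}_{dR}\to*$ is suave by (F2). Its diagonal is a base change of the zero section.
\end{proof}

\begin{proposition}\label{prop:quotient}
The map $c:\Gd/\Gh\to*$ is prim, and $c_*1=\Qp$.
\end{proposition}

\begin{proof}
Consider $*\xrightarrow{\hat e}B\Gh\xrightarrow{\hat q}*$. The map $\hat e$ is a suave cover. So $\hat q$ admits $!$-functors, and $\hat e_\natural1$ is $\hat q$-prim by (F3). By base change,
\[
\hat e^*\hat e_\natural1=\varinjlim_n(\Qp[T]/T^n)^\vee
\]
is the convolution algebra of distributions supported at the origin. In characteristic zero this is the polynomial ring on $\lambda:\phi\mapsto\phi'(0)$. The element $\lambda$ is adjoint to an endomorphism of $\hat e_\natural1$, whose pullback is multiplication by $\lambda$. Since $\lambda(1)=0$, we get a cofiber sequence
\[
\hat e_\natural1\xrightarrow{\ \lambda\ }\hat e_\natural1\to1 .
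\]
Hence $\hat q$ is prim, and $\hat q_*M$ is the fiber of the action of $\lambda$ on $\hat e^*M$.

The map $\Gd/\Gh\to B\Gh$ is affine, so $c$ is prim. The direct image of $1$ along this affine map is $\Od$ with the translation action. On it $\lambda$ acts as $d/dT$, up to sign. We conclude by \eqref{eq:poincare}.
\end{proof}

\section{Algebraic and analytic de Rham stacks}\label{s:dR}

We now prove Theorem \ref{thm:main}. Part (1) is immediate: limits and colimits of presheaves are computed pointwise, and filtered colimits commute with finite limits. We write $X^?_{dR}$ for either de Rham stack.

\subsection{Six functors for $D$-modules}

\begin{proposition}\label{prop:etale}
Let $u:Z\to W$ be the inclusion of an open subspace of a derived Tate adic space (resp.\ a standard \'etale map). Then both squares in
\[
\begin{tikzcd}
Z\ar[r]\ar[d]&Z^{\alg}_{dR}\ar[r]\ar[d]&Z_{dR}\ar[d]\\
W\ar[r]&W^{\alg}_{dR}\ar[r]&W_{dR}
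\end{tikzcd}
\]
are cartesian, and $u^?_{dR}$ is an open immersion (resp.\ is \'etale). An open cover of $W$ induces a cover of $W^?_{dR}$.
\end{proposition}

\begin{proof}
The map $u$ has unique lifts. Applying this to $A\to A/I$ and to $A/I\to\overline A$, for $I$ uniformly nilpotent, shows that the squares are cartesian.

The stack $W^?_{dR}$ is covered by the points $S=\AnSpec A\to W^?_{dR}$ of the presheaf. Such a point is given by a map $S_0=\AnSpec A/I\to W$, with $I\subset\Nil^\dagger(A)$. Choose an open (resp.\ standard \'etale) $Z'\to S$ with $Z'\times_SS_0=Z\times_WS_0$. For this we use Lemma \ref{lem:nak}(2) (resp.\ we lift the equations). The maps from $S$ to $W^?_{dR}$ and to $S^?_{dR}$ both factor through $(S_0)^?_{dR}$. Therefore
\[
S\times_{W^?_{dR}}Z^?_{dR}=S\times_{S^?_{dR}}(Z')^?_{dR}=Z'.
\]
We conclude by (F1) and Proposition \ref{prop:hensel}(1). The claim about covers follows from the same formula and Lemma \ref{lem:nak}(2).
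\end{proof}

The next theorem contains parts (2) and (5) of Theorem \ref{thm:main}, and the first half of (6).

\begin{theorem}\label{thm:six}
Let $f:X\to Y$ be locally of solid finite presentation.
\begin{enumerate}
\item The map $f^{\alg}_{dR}$ is \'etale. In particular it admits $!$-functors and $f^{\alg,!}_{dR}1=1$.
\item The map $f_{dR}$ admits $!$-functors. It is smooth (resp.\ \'etale) if $f$ is solid smooth (resp.\ solid \'etale).
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:etale}, (F1) and (F2), all claims are local on $X$ and $Y$. The de Rham presheaves depend only on points with values in static rings. So by Lemma \ref{lem:charts}(1) we may take $X=V(F)\subset Y\times\D^n$. Then $f^?_{dR}$ is a composite of base changes of the three maps
\[
*\to\A^?_{dR},\qquad \D^?_{dR}\to\A^?_{dR},\qquad\A^?_{dR}\to* .
\]
In the algebraic case these are \'etale, by Propositions \ref{prop:algline} and \ref{prop:etale}. In the analytic case they admit $!$-functors, by Propositions \ref{prop:line} and \ref{prop:etale}.

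If $f$ is solid smooth, we may assume by Lemma \ref{lem:charts}(2) that $X$ is a chart. Then $X_{dR}\to Y_{dR}\times\A^d_{dR}$ is \'etale, and $\A^d_{dR}\to*$ is smooth. The solid \'etale case is $d=0$.
\end{proof}

\begin{remark}
In \cite{RC24} the algebraic de Rham stack is also defined over $\Z((\pi))\otimes\mathbb{Q}$. The proofs of Theorem \ref{thm:main}(1) and Theorem \ref{thm:six}(1) do not use \eqref{eq:poincare}. They apply over that base without change, with $\pi$ in place of $p$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
By Proposition \ref{prop:etale} we may assume that $Y=\AnSpec A$ and $Z=\AnSpec B$, where $B$ has the induced structure and $\pi_0B=A/J$. By definition, $Y^{\dagger/Z}$ is the spectrum of the tensor product of the idempotent algebras $A\otimes_{P(E)}\widehat P(E)$, over all maps $E\to J$ from profinite sets. It classifies the maps $A\to C$ that send $J$ into $\Nil^\dagger(C)$. By Proposition \ref{prop:idem}, a map $A\to\overline C$ has this property if and only if it kills $J$. So $Y^{\dagger/Z}(\overline C)=Z(\overline C)$, which is the first claim.

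Consider a point of $Y_{dR}$ given by $A\to\overline C$. The base change of $i:Z_{dR}\to Y_{dR}$ to $\AnSpec C$ is the overconvergent neighbourhood attached to the preimage in $\pi_0C$ of $J\overline C$. Hence $i$ is an affine monomorphism. It follows that $i_*$ identifies $\Mod(Z_{dR})$ with the modules over the idempotent algebra $i_*1$. These are the sheaves supported on $Z$.
\end{proof}

\subsection{Comparison and Hodge filtration}

Let $f:X\to Y$ be solid smooth of relative dimension $d$, and let $h:X\to X_{dR,Y}$ be the natural map. The stacks $U_{dR,Y}$, for $U$ a chart, form an open cover of $X_{dR,Y}$. By Proposition \ref{prop:etale}, their preimages in $X^{\alg}_{dR,Y}$ and in $X$ are $U^{\alg}_{dR,Y}$ and $U$, and we have cartesian squares
\begin{equation}\label{eq:local}
\begin{tikzcd}
U\ar[r]\ar[d]&U^{\alg}_{dR,Y}\ar[r,"g"]\ar[d]&U_{dR,Y}\ar[d]\\
\A^d\ar[r]&(\A/\Gh)^d\ar[r]&(\A/\Gd)^d .
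\end{tikzcd}
\end{equation}
So, on a cover of $X_{dR,Y}$, the map $h$ is a base change of $(\Gd)^d\to*$, and $g$ is a base change of $(\Gd/\Gh)^d\to*$.

\begin{proof}[Proof of Theorem \ref{thm:main}(7)]
By Proposition \ref{prop:quotient} and (F1), $g$ admits $!$-functors and is prim. So $g_*$ satisfies the projection formula and base change. Base change and Proposition \ref{prop:quotient} give $1=g_*1$. Hence $g_*g^*M=M\otimes g_*1=M$.
\end{proof}

For the filtration we use the following construction; compare \cite[\S5.3]{Rak20}, \cite[\S5.1]{Mag24} and \cite[\S9]{Ant25}. We repeat the argument because our categories carry no $t$-structure. Let $\mathcal C$ be a presentably symmetric monoidal stable $\mathbb{Q}$-linear $\infty$-category. Filtrations are decreasing and indexed by $\mathbb N$. The functor $\gr^0$, from filtered commutative algebras to commutative algebras in $\mathcal C$, is accessible and preserves limits. Let $B\mapsto\Fil^\bullet(B)$ be its left adjoint.

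\begin{lemma}\label{lem:fil}
The functor $\Fil^\bullet$ commutes with tensor products of algebras, and with colimit preserving symmetric monoidal functors $\mathcal C\to\mathcal C'$. We have
\[
\Fil^0(B)=1\qquad\text{and}\qquad\gr^\bullet\Fil(B)=\Sym^\bullet_B(\LL_B[-1]).
\]
The boundary map $\gr^0\to\gr^1[1]$ is the universal derivation.
\end{lemma}

\begin{proof}
Tensor products of algebras are coproducts, so they are preserved. For the other claims we pass to right adjoints. The right adjoint of $\mathcal C\to\mathcal C'$ is exact, so it commutes with $\gr^0$. The right adjoint of evaluation in degree $0$ is the constant filtration. Its $\gr^0$ is the zero algebra, so $\Fil^0(B)$ is the initial algebra.

The right adjoint of $\gr^\bullet$ sends a graded algebra $H$ to $\cdots\xrightarrow{0}H^1\xrightarrow{0}H^0$. The $\gr^0$ of this is the trivial square-zero extension $H^0\oplus H^1[1]$. So a map $\gr^\bullet\Fil(B)\to H$ is an algebra map $B\to H^0$ together with a derivation $B\to H^1[1]$, the latter induced by the boundary map. This is the universal property of $\Sym^\bullet_B(\LL_B[-1])$.
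\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(8)]
The two direct images agree by (7). The map $h$ is affine. Apply Lemma \ref{lem:fil} to the algebra $B=h_*1$ in $\Mod(X_{dR,Y})$. This gives a natural multiplicative filtration $\Fil^\bullet(B)$ on the unit object.

Let $S\to X_{dR,Y}$ be an affinoid over which $h$ becomes $X_S=S\times(\Gd)^d\to S$. The map $X_{dR,Y}\to Y$ is $0$-truncated, as one sees on open affinoids. So $X_S\to X\times_YS$ is a monomorphism, and $\LL_{X_S/S}$ is naturally the pullback of $\LL_{X/Y}$. By descent $\LL_B=h_*\Omega^1_{X/Y}$, and therefore
\[
\gr^i\Fil(B)=h_*\Omega^i_{X/Y}[-i].
\]

The filtration is finite. Indeed, $\Od$ is idempotent over $\Qp[T]$, so its cotangent complex is $\Od\,dT$. By \eqref{eq:poincare}, the map $\Fil^0(\Od)\to\Fil^0(\Od)/\Fil^2(\Od)$ is an equivalence. Since the graded pieces vanish in degrees $\ge2$, we get $\Fil^i(\Od)=0$ for $i\ge2$. On $S$ the algebra $B$ is the pullback of $(\Od)^{\otimes d}$. Hence $\Fil^i(B)=0$ for $i>d$. The direct image of $\Fil^\bullet(B)$ on $Y$ is the required filtration of $DR(X/Y)$.

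Suppose finally that $f$ is a smooth map of affinoid rigid spaces, with \'etale coordinates. Then $\gr^iDR(X/Y)$ is the module of $i$-forms, placed in cohomological degree $i$. A finitely filtered commutative algebra with $\gr^i$ concentrated in degree $i$ is, functorially, a commutative differential graded algebra with its stupid filtration. Here the underlying graded algebra is $\Omega^\bullet_{X/Y}$, and the differential is the universal derivation on functions. So it is the de Rham complex. For an arbitrary smooth map of rigid spaces we conclude by descent from affinoids.
\end{proof}

\subsection{Poincar\'e duality for analytic $D$-modules}

Every chart gives an equivalence $\omega_{f_{dR}}\cong1[2d]$. It remains to construct a global one that involves no choices.

\begin{proof}[Proof of Theorem \ref{thm:main}(6)]
The algebraic case is Theorem \ref{thm:six}(1). For the analytic case we may assume that $d$ is constant.

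\textbf{Step 1. The deformation.} For a ring $C$, let $N(C)$ be the anima of tuples $(t,x,x',\gamma)$ as follows: $t\in\A(C)$, $(x,x')\in(X\times_YX)(C)$, and $\gamma$ is a lift along the diagonal of the image of $(x,x')$ in $(X\times_YX)(C/^{\LL}t)$. The projection $(x,t):N\to X\times\A$ has a section $\sigma$, given by $x'=x$. Its fiber at $t=1$ is $X\times_YX$. As $C/^{\LL}0=C\oplus C[1]$, its fiber at $t=0$ is the tangent bundle $\mathcal T$ of $X$ over $Y$.

Let $u:U\to Y\times\A^d$ be a chart, and let $N_U\subset N$ be the locus where $x,x'\in U$. The image of $\gamma$ under $u$ amounts to a vector $v\in\A^d(C)$ with an identification $u(x')=u(x)+tv$. Given $v$, it remains to lift $(x,x')$ modulo $t$ along the diagonal of $u$. By Proposition \ref{prop:hensel}(1) this is possible exactly when $\mu$ is a unit modulo $t$, and then the lift is unique. So $N_U$ is the open subspace $\{t\ne0\}\cup\{\mu\ne0\}$ of
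\[
\{(x,t,v,x'):u(x')=u(x)+tv\}=(U\times\A\times\A^d)\times_{Y\times\A^d}U .
\]
By Proposition \ref{prop:etale}, the map $N_{U,dR}\to U_{dR}\times\A_{dR}\times\A^d_{dR}$ is \'etale.

Let $N'\subset N_{dR}$ be the union of the open substacks $N_{U,dR}$. It is smooth over $X_{dR}\times\A_{dR}$ and contains the section $\sigma$. Let $L$ be the pullback along $\sigma$ of its relative dualizing sheaf. By Proposition \ref{prop:line}(2), $L$ is isomorphic to $1[2d]$ on each $U_{dR}\times\A_{dR}$. So the counit $\pr^*\pr_*L\to L$ is an equivalence, by Proposition \ref{prop:line}(3). Restricting to $t=1$ and to $t=0$, we obtain natural equivalences
\[
\omega_{f_{dR}}=L|_{t=1}\cong\pr_*L\cong L|_{t=0}=0^*\omega_{\mathcal T_{dR}/X_{dR}} .
\]

\textbf{Step 2. Vector bundles.} Let $H$ be the analytic de Rham stack of the rigid group $\mathbf{GL}_d$. The frame bundle of $\mathcal T$ is trivial on charts, so it induces an $H$-torsor over $X_{dR}$. Thus $\mathcal T_{dR}\to X_{dR}$, with its zero section, is a base change of the smooth map $\A^d_{dR}/H\to BH$. Let $L_0\in\Mod(BH)$ be the restriction of the dualizing sheaf of this map to the zero section. Its pullback to the point is $\Qp[2d]$, by Proposition \ref{prop:line}(2).

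By part (8) of the theorem, the cohomology of the unit on $H^n$ is the de Rham cohomology of $\mathbf{GL}_d^n$. This is a smooth connected rigid space with a rational point. So the cohomology vanishes in negative degrees and is $\Qp$ in degree $0$. Hence the automorphisms of the unit on $H^\bullet$ form the constant cosimplicial group $\Qp^\times$. By descent, the trivialization of $L_0$ at the point extends uniquely to an equivalence $L_0\cong1[2d]$. Pulling it back to $X_{dR}$ and using Step 1, we get $\omega_{f_{dR}}\cong1[2d]$.

Both steps are compatible with base change on $Y$ and with restriction to open subspaces of $X$.
\end{proof}

\subsection{Analytic de Rham stack of rigid spaces}

We fix $(K,K^+)$ and treat all adic spaces locally of finite type over it. They are regarded as derived Tate adic spaces by \cite{And21}. In this subsection de Rham stacks are taken relative to $(K,K^+)$. Recall that, by the open mapping theorem, the passage from finite modules over an affinoid algebra to solid modules is exact.

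\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $X$ be such a space, and let $h:X\to X_{dR}$. By Proposition \ref{prop:etale} we may assume that $X$ is Zariski closed in $\D^n_K$. The stack $X_{dR}$ is covered by affinoids $S$ whose map to $\D^n_{K,dR}$ lifts to $\D^n_K$. Over such an $S$ the fiber of $h$ is $X\times_{\D^n_K}(S\times(\Gd)^n)$. So $h$ is affine, and by \S\ref{ss:six} it suffices to show that $h_*1$ is descendable.

Let $\mathcal I\subset\Mod(X_{dR})$ be the thick tensor ideal generated by $h_*1$. It contains every $h_*1$-module. For a Zariski closed subspace $i:Z\to X$, we show by noetherian induction that $i_{dR,*}1\in\mathcal I$. The case $Z=X$ is what we want. We may assume that $Z$ is non-empty. We may also assume that it is reduced, since the rings $\overline C$ have no nilpotent elements by Proposition \ref{prop:idem}.

Let $\mathfrak p\subset K\langle T_1,\dots,T_n\rangle$ be a generic point of $Z$, and let $d$ be the dimension of its closure. At $\mathfrak p$, the ideal of $Z$ is generated by a regular sequence $F_1,\dots,F_{n-d}$. The Jacobian matrix of $F$ has rank $n-d$ at $\mathfrak p$, by Noether normalization and separability. Hence there is $b\notin\mathfrak p$ such that $U=Z\cap\{b\ne0\}$ equals $V(F)\cap\{b\ne0\}$, and a maximal minor of the Jacobian matrix is a unit on it. Thus $U$ is a chart. By \eqref{eq:local}, $h_U:U\to U_{dR}$ is a base change of $*\to(B\Gd)^d$. By \eqref{eq:fund}, the unit of $U_{dR}$ lies in the thick subcategory generated by $h_{U,*}1$.

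Let $j:U\to Z$ be the inclusion, and let $i':Z'\to Z$ be the vanishing locus of $b$. On an affinoid over $Z_{dR}$ on which $b$ lifts to a function $\tilde b$, the preimage of $U_{dR}$ is $\bigcup_m\{|p^{-m}\tilde b|\ge1\}$. The preimage of $Z'_{dR}$ is the locus where all $p^{-m}\tilde b$ are topologically nilpotent. These are complementary by \eqref{eq:complements}. So there is a fiber sequence on $Z_{dR}$:
\[
j_{dR,!}1\to1\to i'_{dR,*}1 .
\]
Apply $i_{dR,*}$. The third term then lies in $\mathcal I$ by induction. The first lies in the thick subcategory generated by
\[
i_{dR,*}\,j_{dR,!}\,h_{U,*}1=i_{dR,*}(j_{dR,!}1\otimes h_{Z,*}1),
\]
which is an $h_*1$-module. Hence $i_{dR,*}1\in\mathcal I$.
\end{proof}

\end{document}
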